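\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\T{\mathcal{T}}
\def\ML{\mathcal{ML}}
\def\mH{\mathcal{H}}
\def\bb{\mathbf{b}}
\def\cc{\mathbf{c}}
\def\Tb{\mathcal{T}(\mathbf{b})}
\def\bl{{\boldsymbol\lambda}}
\def\LL{\mathbb{L}}
\def\de{\partial}
\def\dd{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Products of earthquakes]{Hamiltonian properties and fixed points of products of earthquakes on surfaces with geodesic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosmondi proved that a sum of infinitesimal earthquakes preserving the boundary lengths of a hyperbolic surface is a Hamiltonian vector field. We prove that the corresponding product of $N$ finite earthquakes is generated by a time-dependent Hamiltonian which is convex in shear coordinates. A non-trivial product has a fixed point if and only if the laminations fill up the surface. The fixed point is unique and non-degenerate when $N\le3$, and uniqueness fails for every $N\ge4$. As an application, a non-Fuchsian anti-de Sitter multi-black hole is determined by its bending laminations, once the boundary lengths are fixed.
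\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a compact oriented surface of genus $\mathfrak g$ with $n\ge1$ boundary components, and assume $3\mathfrak g-3+n\ge1$. Denote by $\T$ the Teichm\"uller space of hyperbolic metrics on $S$ with geodesic boundary, and by $\bb(h)\in\R^n_{>0}$ the vector of boundary lengths of $h$. The level sets $\Tb$ carry the Weil--Petersson symplectic form $\omega$. A measured geodesic lamination $\lambda\in\ML$ may have leaves spiralling to the boundary. Their weights define a vector $m(\lambda)\in\R^n$ of \emph{signed masses}, and the left earthquake $E^\lambda$ changes $\bb$ into $\bb-m(\lambda)$. We write $e_\lambda$ for the infinitesimal left earthquake, and $\ML^c$ for the laminations with compact support in the interior.

On a closed surface, $e_\lambda$ is the Hamiltonian field of the length of $\lambda$, by Wolpert \cite{W1}. Kerckhoff \cite{K3} showed that $e_\lambda+e_\mu$ has exactly one zero when $\lambda$ and $\mu$ fill up. The finite version of this statement, that $E^\mu\circ E^\lambda$ has exactly one fixed point, is a conjecture of Mess \cite{Me}. Existence was proved by Bonsante and Schlenker \cite{BS}, and uniqueness was proved recently by Prosanov, Schlenker and Smith \cite{PSS}.

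For surfaces with boundary, call $\bl=(\lambda_1,\dots,\lambda_N)\in\ML^N$ \emph{balanced} if $\sum m(\lambda_j)=0$. The main theorem of Rosmondi \cite{R1} says that $\sum e_{\lambda_j}$ is then a Hamiltonian field on $\Tb$. He also shows that its Hamiltonian $\LL$ has a unique critical point when $\bl$ fills up $S$. This is a first order description, at $t=0$, of the maps $E^{t\bl}$, where
\[
E^{\bl}=E^{\lambda_N}\circ\dots\circ E^{\lambda_1}.
\]
Beyond first order, his thesis \cite{R2} contains an existence result for fixed points when $N=2$ (see the account in \cite{BSe}).

Our aim is to describe $E^{\bl}$ itself, for all $N$ and for weights of any size. Call $\bb\in\R^n_{>0}$ \emph{admissible} for $\bl$ if $\bb-m(\lambda_1)-\dots-m(\lambda_j)\in\R^n_{>0}$ for every $j$. This says that no boundary component shrinks to a cusp along the way. It holds for $t\bl$ when $t$ is small.

\begin{thm}\label{A}
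Let $\bl$ be balanced and $\bb$ admissible. View $\Tb$ as an affine space, through the shear coordinates of any ideal triangulation. Then $E^{\bl}\colon\Tb\to\Tb$ is the time-$N$ map of a time-dependent Hamiltonian $H_t$ which is convex and uniformly Lipschitz. Moreover $\int_0^NH_t\,\dd t-\LL$ is bounded.
\end{thm}

We say that $\bl$ \emph{fills up} $S$ if $\sum i(\nu,\lambda_j)>0$ for every non-zero $\nu\in\ML^c$. In \cite{R1} only closed curves $\nu$ are tested. The stronger condition is needed, since a single minimal lamination can meet every non-peripheral closed curve. Our main result is the following.

\begin{thm}\label{B}
Let $\bl\neq0$ be a balanced $N$-uple and let $\bb$ be admissible.
\begin{enumerate}
\item $E^{\bl}$ has a fixed point in $\Tb$ if and only if $\bl$ fills up $S$.
\item If $N\le3$, the fixed point is unique and non-degenerate, that is, $1$ is not an eigenvalue of the differential. If $N=2$, the differential preserves a Euclidean norm and has no real eigenvalue.
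\item The bound $N\le3$ is sharp. On the one-holed torus, for every boundary length and every $N\ge4$, there is a filling $N$-uple with at least three fixed points.
\end{enumerate}
\end{thm}

By the earthquake theorem of Bonsante, Krasnov and Schlenker \cite{BKS}, any $(h_0,\dots,h_{N-1})\in\T^N$ is the set of vertices of a unique closed polygon of left earthquakes in $\T$. Let $\bl$ be the $N$-uple of its sides, and put $\Psi_N(h_0,\dots,h_{N-1})=(\bl,\bb(h_0))$.

\begin{thm}\label{C}
For $N\ge2$, the map $\Psi_N$ sends the complement of the diagonal of $\T^N$ onto the set of pairs $(\bl,\bb)$ with $\bl$ balanced and filling and $\bb$ admissible. It is a bijection between these sets for $N=2$ and $N=3$.
\end{thm}

For $N=2$ this is Mess' conjecture for multi-black holes, and it is the anti-de Sitter counterpart of the application to flat spacetimes in \cite{R1}. The method also gives a short proof of the uniqueness theorem of \cite{PSS} on closed surfaces, and adds to it that the fixed point is non-degenerate (Proposition \ref{closed}). We do not treat closed surfaces when $N\ge3$, nor earthquakes that pass through a cusp.

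The main tool is a sum of squares formula showing that a finite earthquake is \emph{monotone} in every shear chart: $\omega(\sigma,\dd E^\lambda\sigma)\ge0$ for all $\sigma$ tangent to $\Tb$. Its first order term is the convexity of length in shear coordinates, which for closed curves and compact laminations is studied in \cite{BBFS,Th,Ge} and goes back to Kerckhoff \cite{K1}. For a product of three earthquakes, we choose a chart in which the middle one is a translation, and we apply the formula to the other two.

Section \ref{S1} collects the facts we need on earthquakes and shear coordinates. In Section \ref{S2} we construct the length map. Monotonicity and Theorem \ref{A} are proved in Section \ref{S3}, and Theorem \ref{B} in Section \ref{S4}. Section \ref{S5} contains the applications.

\section{Earthquakes and shear coordinates}\label{S1}

\subsection{Hyperbolic earthquakes}

Let $\Gamma=\pi_1(S)$. Given $h\in\T$, let $\rho\colon\Gamma\to SL(2,\R)$ be a lift of its holonomy, $\mH\subset\mathbb H^2$ the universal cover of the interior of $S$, and $\Lambda\subset\R\cup\{\infty\}$ the limit set. The vector $(y,1)\in\R^2$ represents the point $y$. We identify $\mathfrak{sl}(2,\R)$ with the \emph{Killing fields} by
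\[
\begin{pmatrix}c_1/2&c_0\\-c_2&-c_1/2\end{pmatrix}\longleftrightarrow(c_2y^2+c_1y+c_0)\,\de_y .
\]
An endpoint $p$ of a boundary geodesic of $\mH$ is called \emph{peripheral}, and $\bar p$ denotes the other endpoint of that geodesic.

A lamination and its lift are denoted by the same letter. Every $\lambda\in\ML$ is the disjoint union of some $\lambda^c\in\ML^c$ and a finite family $\lambda^s$ of weighted spiralling leaves. Leaves of $\lambda$ can end at only one of $p$ and $\bar p$, and the sign of the mass records which one. No other leaf comes close to the boundary geodesic $p\bar p$. See \cite[Section 2]{BKS}.

Let $z,z'$ be strata of $\lambda$, that is, leaves or gaps. For a leaf $l$ separating them, let $X_l$ generate the unit speed translation along $l$ to the left, as seen from $z$. The earthquake cocycle $B(z,z')$ is the ordered product of the matrices $\exp(w_lX_l)$, where $w_l$ is the weight of $l$. In general it is a limit of such finite products. An atom at $z$ or $z'$ counts for half its weight. The holonomy of $E^\lambda h$ \emph{based at $z$} is
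\[
\rho_z(\gamma)=B(z,\gamma z)\rho(\gamma).
\]
We only consider $E^\lambda h$ when $\bb(h)-m(\lambda)\in\R^n_{>0}$. Let $f_z$ be the order-preserving map of limit sets conjugating $\rho$ to $\rho_z$. It fixes the ideal points of $z$, it moves all points weakly counterclockwise, and $f_z=B(z,z')f_{z'}$. The right earthquake is written $E^{-\lambda}$; it is inverse to $E^\lambda$.

We normalize $\omega=\sum\dd\ell_j\wedge\dd\tau_j$ in Fenchel--Nielsen coordinates, and define Hamiltonian fields by $\omega(\,\cdot\,,X_H)=\dd H$. We use the following known facts.
\begin{itemize}
\item $E^{t\lambda}$ is the flow of the smooth field $e_\lambda$, and $E^\lambda h$ depends continuously on $\lambda$ for the weak topology \cite{BKS,R1}.
\item For $\nu\in\ML^c$, the Hamiltonian field of the length $\ell_\nu$ is $e_\nu$, and $\dd\ell_\nu(e_\lambda)=\iint\cos\theta\,\dd\nu\,\dd\lambda$, where $\theta$ is the angle from $\nu$ to $\lambda$ \cite{W1,K1,R1}.
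\item For $h,h'\in\T$ there is a unique $\lambda$ with $E^\lambda h=h'$ and $m(\lambda)=\bb(h)-\bb(h')$. This is the enhanced earthquake theorem of \cite{BKS}.
\end{itemize}

If $h_s$ is an analytic path through $h=h_0$, the limit set moves by the restriction of a holomorphic motion. Its velocity at $s=0$ is therefore a continuous vector field $u$ on $\Lambda$. It is defined up to adding a Killing field, and it is itself Killing only if $\dot h_0=0$. Dots will denote derivatives at $s=0$. We have
\begin{equation}\label{dB}
\dot B(z,z')=\int B(z,l)\,\dot X_l\,B(l,z')\,\dd\hat\lambda(l),
\end{equation}
where $\hat\lambda\ge\lambda$ is obtained from $\lambda$ by replacing each atom $w$ with $2\sinh(w/2)$. For finitely many leaves this is the Leibniz rule, because $\exp(wX)=\cosh(w/2)+2\sinh(w/2)X$ and $\dot X$ anticommutes with $X$. The general case follows since the finite products converge uniformly for small complex $s$ (see \cite{EM}).

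\subsection{Shear coordinates}

An \emph{ideal triangulation} $\Delta$ is a maximal lamination with $6\mathfrak g-6+3n$ spiralling leaves, called edges. The shears along the edges identify $\T$ with $\{x\in\R^\Delta:\bb(x)\in\R^n_{>0}\}$, where $\bb\colon\R^\Delta\to\R^n$ is linear and onto (see \cite{FG}). We choose signs so that the left earthquake along a system of weights $w$ on $\Delta$ is $x\mapsto x+w$. Thus any $\sigma\in\R^\Delta$ is a real combination of laminations, with $m(\sigma)=-\bb(\sigma)$, and $e_\sigma$ is the constant field $\sigma$. Each $\Tb$ is a full affine space directed by $V=\ker\bb$.

The length $\ell_\gamma$ of a closed curve is convex in $x$ (compare \cite{BBFS,Th}). Indeed $\ell_\gamma=\lim\frac2k\log|\operatorname{tr}\rho(\gamma^k)|$, and each of these traces is a sum of exponentials of linear forms in $x$.

\begin{lem}\label{cpt}
Let $Y\subset\Tb$. Suppose that the systole is bounded below on $Y$, and that for each $R$ only finitely many simple closed curves have length at most $R$ at some point of $Y$. Then $Y$ is relatively compact.
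\end{lem}

\begin{proof}
By Mumford's compactness theorem, there is $R$ such that each point of $Y$ has a filling system of simple closed curves of length at most $R$. Finitely many systems occur, and the total length of each is a proper function.
\end{proof}

\subsection{Limits of shear charts}

A general lamination is not contained in an ideal triangulation. The next two lemmas provide a substitute.

\begin{lem}\label{approx}
Every $\lambda\in\ML$ is a limit of laminations $\mu_k$ supported on ideal triangulations $\Delta_k$, with $m(\mu_k)\to m(\lambda)$.
\end{lem}

\begin{proof}
Weighted multicurves in a thin neighbourhood of $\lambda^c$ approximate $\lambda^c$ and miss $\lambda^s$. So we may assume $\lambda^c=\sum w_j\gamma_j$. Complete $\lambda^s$ to a triangulation $\Delta$. Let $\Delta_k$ be its image under $\lfloor kw_j/i(\gamma_j,\Delta)\rfloor$ Dehn twists about each $\gamma_j$. Then $\Delta_k$ contains $\lambda^s$, and we take $\mu_k=\lambda^s+\frac1k\Delta_k$.
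\end{proof}

\begin{lem}\label{chart}
Let $\phi_k$ be the shear charts of any sequence of ideal triangulations, and let $h_0\in\T$. A subsequence of
\[
\psi_k=(\dd_{h_0}\phi_k)^{-1}\big(\phi_k-\phi_k(h_0)\big)\colon\T\to T_{h_0}\T
\]
converges in $C^1_{loc}$ to a local diffeomorphism $\psi$.
\end{lem}

\begin{proof}
Work in one fixed shear chart. For $h\in\T$ and $0\ne v\in V$, there is a simple closed curve $\gamma$ with $\dd_h\ell_\gamma(v)<0$. Otherwise, by convexity, no length would decrease along the ray $h+\R_{\ge0}v$, contradicting Lemma \ref{cpt}. So over a compact subset of $\T$ there are $\epsilon>0$ and finitely many curves such that $\min_\gamma\dd\ell_\gamma(v)\le-\epsilon|v|$ for all $v\in V$.

Let $x(s)$ be a straight line of $\phi_k$. Then $\ddot x\in V$, since $\bb$ is linear in both charts. Convexity of $\ell_\gamma$ in the chart $\phi_k$ gives $\dd\ell_\gamma(\ddot x)\ge-C|\dot x|^2$ for our finitely many curves, with $C$ independent of $k$. Hence $|\ddot x|\le C\epsilon^{-1}|\dot x|^2$. But $\ddot x=-(\dd\psi_k)^{-1}D^2\psi_k(\dot x,\dot x)$. By Gronwall's lemma, $\dd\psi_k$, its inverse and $D^2\psi_k$ are bounded on compact sets, uniformly in $k$. The Arzel\`a--Ascoli theorem concludes.
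\end{proof}

\section{The length map}\label{S2}

Here we give a formula for Rosmondi's Hamiltonian that makes sense for each lamination separately. It uses Penner's $\lambda$-lengths \cite{Pe}, as Wolpert does in \cite{W2} for balanced sums of arcs on surfaces with cusps.

\subsection{The Hamiltonian condition}

Write $[v,v']=|\det(v,v')|$. A \emph{decoration} is a choice, for one lift $p\bar p$ of each boundary component, of vectors $v_p,v_{\bar p}$ representing its endpoints, with $[v_p,v_{\bar p}]=1$. It amounts to a base point on the boundary geodesic, together with the two horocycles through it centred at $p$ and $\bar p$. We carry the decoration to the other lifts by fixed elements of $\Gamma$, and abbreviate $[p,q]=[v_p,v_q]$.

\begin{defi}
For a spiralling leaf $g$ with a fixed lift $pq$, set $L_g=2\log[p,q]$. For $\lambda\in\ML$, set $L_\lambda=\ell_{\lambda^c}+\sum_{g\subset\lambda^s}w_gL_g$. For a real combination $\mu$ of laminations, define $L_\mu$, $e_\mu$ and $m(\mu)$ by linearity. For a balanced $N$-uple, set $\LL=\sum L_{\lambda_j}$.
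\end{defi}

Changing the lifts, or the chosen elements of $\Gamma$, adds a linear function of $\bb$. Moving the $i$-th base point by $\tau$ adds $\pm m_i(\mu)\tau$. So if $m(\mu)=0$, then $L_\mu$ is defined on $\Tb$ up to a constant, whatever the decoration. The following is Rosmondi's theorem, and the proof follows his.

\begin{prop}\label{ham}
If $m(\mu)=0$, then $\omega(\,\cdot\,,e_\mu)=\dd L_\mu$ on $\Tb$.
\end{prop}

\begin{proof}
Let $\gamma$ be a non-peripheral simple closed curve, and let the twist along $\gamma$ carry the decoration with it. A lift of $\gamma$ at $(0,\infty)$ that crosses $g=(-a,c)$ replaces $a+c$ by $e^{-t/2}a+e^{t/2}c$ in the determinant. So it contributes to $\dd L_g(e_\gamma)$ the number $(c-a)/(a+c)$, which is the cosine of the angle from $g$ to $\gamma$. Exchanging two geodesics changes the sign of this cosine. Therefore
\[
\dd L_\mu(e_\gamma)=-\dd\ell_\gamma(e_\mu)=\omega(e_\gamma,e_\mu).
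\]
The fields $e_\gamma$ span the tangent spaces of $\Tb$.
\end{proof}

Now fix a triangulation $\Delta$. For each boundary component, choose a triangle with a vertex $p$ on its lift. Decorate $p$ by the horocycle through the two adjacent tangency points of the inscribed circle. For two triangles at $p$ sharing an edge $g$, these horocycles are at signed distance $\pm x_g$. So $L_g$ is a linear function of $x$ for every $g\in\Delta$. By Proposition \ref{ham}, $\omega$ is then one and the same constant form on $V$, at all points of $\T$, as is well known \cite{BoS,FG}.

Choose $\cc_\lambda\in\R^\Delta$ depending linearly on $m(\lambda)$, with $m(\cc_\lambda)=m(\lambda)$, and put $H_\lambda=L_\lambda-L_{\cc_\lambda}$. Proposition \ref{ham}, applied to $\lambda-\cc_\lambda$, gives
\begin{equation}\label{field}
e_\lambda=\cc_\lambda+X_{H_\lambda},
\end{equation}
where the Hamiltonian field is taken along each $\Tb$.

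\subsection{Growth of the length map}

\begin{lem}\label{lip}
If $C\subset\R^n_{>0}$ is compact and convex, $L_\lambda$ is Lipschitz on $\{x\in\R^\Delta:\bb(x)\in C\}$.
\end{lem}

\begin{proof}
The cosine formula gives $|\de\ell_{\lambda^c}/\de x_g|\le i(\lambda^c,g)$, so only $\lambda^s$ needs attention. Call a positive function \emph{tame} if its logarithm is Lipschitz on our set. Sums, products and quotients of tame functions are tame. We must show that $[p,q]$ is tame for all distinct peripheral points $p,q$.

This holds for edges of $\Delta$. By the Ptolemy relation it holds for any two vertices of $\Delta$. Let $p$ be a vertex and $py$ an edge. The arc of the horocycle at $p$ between the geodesics $p\bar p$ and $py$ has length $[\bar p,y]/([p,\bar p][p,y])$. It is cut by $\Delta$ into arcs whose lengths form finitely many geometric series, with tame first terms and ratio $e^{-b_i}$. So $[\bar p,y]$ is tame. Given $q\ne p,\bar p$, choose the edge $py$ with $y$ between $\bar p$ and $q$. Then
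\[
[\bar p,q][p,y]=[\bar p,y][p,q]+[p,\bar p][y,q].
\]
This shows that $[\bar p,q]$ is tame, first when $q$ is a vertex, and then in general.
\end{proof}

The next lemma is the properness result of \cite{R1}, for our notion of filling.

\begin{lem}\label{proper}
If $\bl$ is balanced and fills up $S$, then $\LL\to+\infty$ at infinity in $\Tb$.
\end{lem}

\begin{proof}
Let $\lambda^\perp$ be obtained from $\lambda$ by replacing each spiralling leaf $g$ with the corresponding arc $g^\perp$ orthogonal to the boundary. If the base points are the feet of $g^\perp$, then $L_g$ is $2\log\sinh(\ell(g^\perp)/2)$ or $2\log\cosh(\ell(g^\perp)/2)$. This is $\ell(g^\perp)+O(1)$ by the collar lemma. The feet of two given lifted arcs on the same boundary geodesic stay a bounded number of periods apart, because the cyclic order of $\Lambda$ does not depend on $h$. Taking the feet of fixed arcs as base points, we get $\LL=\sum\ell(\lambda_j^\perp)+O(1)$ on $\Tb$.

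On a sublevel set of $\LL$, the product of $\sum i(\gamma,\lambda_j)$ with the collar width of $\gamma$ is therefore bounded, uniformly over simple closed curves $\gamma$. Since $\bl$ fills up, $\sum i(\,\cdot\,,\lambda_j)$ is positive and proper on $\ML^c\smallsetminus\{0\}$. So Lemma \ref{cpt} applies to the sublevel set.
\end{proof}

\section{Monotonicity of earthquakes}\label{S3}

\subsection{A sum of squares}

Fix a triangulation $\Delta$, a lamination $\lambda$, a sign, and $h\in\T$ with $E^{\pm\lambda}h\in\T$. Let $\sigma\in V$, and let $u$ be the velocity of $\Lambda$ along $h_s=h+s\sigma$. For an ideal triangle $T$ with vertices in $\Lambda$, let $K_T$ be the Killing field that agrees with $u$ at the three vertices.

Let $l$ be an oriented leaf of $\lambda$. Choose the coordinate $y$ so that $l$ goes from $0$ to $\infty$. Define $\xi(l,T)\in\R$ by requiring that $u-K_T$ have the same value at $\infty$ as $\xi(l,T)\,y^2\de_y$. For a geodesic $g=(-a,c)$ crossing $l$, with endpoints in $\Lambda$, put
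\[
\alpha(g)=\frac{ac}{a+c},\qquad\beta(g)=\frac1{a+c}.
\]
Let $\alpha'(g),\beta'(g)$ be the same quantities for $f_l(g)=(-a',c')$, where $f_l$ is the map of limit sets of $E^{\pm\lambda}$ based at $l$. Set
\[
r(g)=\alpha'(g)/\beta(g)=(a+c)\,\alpha'(g).
\]
The edges of $\Delta$ crossed by $l$ are nested, so $a,c,a',c'$ are all non-decreasing along $l$. Hence $\alpha'$ and $r$ are non-decreasing too.

If $l$ enters a triangle $T$ of $\Delta$ through $g_-$ and leaves it through $g_+$, put $\delta(l,T)=r(g_+)-r(g_-)$. If $0$ is a vertex of $T$, use the same formula with $a=c=r=0$ for the missing side $g_-$. If $\infty$ is a vertex, then $\xi(l,T)=0$, and we put $\delta(l,T)=0$. In all cases $\delta\ge0$, and $\xi^2\delta$ does not depend on the choice of $y$.

\begin{prop}\label{mono}
We have
\[
\pm\,\omega\big(\sigma,\dd_hE^{\pm\lambda}\sigma\big)=\int\xi(l,T)^2\,\delta(l,T)\ \ge0 .
\]
The integral is over the $\Gamma$-orbits of pairs $(l,T)$, where $l$ is an oriented leaf meeting the interior of the triangle $T$ of $\Delta$. The measure is the product of $\hat\lambda$ and the counting measure.
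\end{prop}

\begin{proof}
Reversing the orientation of $S$ exchanges the two signs, so we treat $E^\lambda$. Put $h'_s=E^\lambda h_s$. By Proposition \ref{ham}, and since $\dd L_\sigma(\sigma)=0$,
\begin{equation}\label{Q}
\omega(\sigma,\dd_hE^\lambda\sigma)=-\sum_{g\in\Delta}\sigma_g\,\frac{\dd}{\dd s}\Big|_0\big(L_g(h'_s)-L_g(h_s)\big),
\end{equation}
for any decorations of $h_s$ and $h'_s$.

\smallskip\noindent\emph{Step 1: the ends of the edges.}
Let $p$ be a vertex of $\Delta$, and let $\gamma$ be the generator of its stabilizer with attracting point $p$. The translation lengths $b,b'>0$ of $\gamma$ in $h_s,h'_s$ do not depend on $s$. We decorate $h'_s$ by an attracting eigenvector $\eta_p(z)$ of $\rho_z(\gamma)$, as follows.
\begin{itemize}
\item If no leaf of $\lambda$ ends at $\bar p$, take a gap $z$ with ideal point $p$, and $\eta_p(z)=v_p$.
\item Otherwise, take a gap $z$ with ideal point $\bar p$, and $\eta_p(z)$ of the form $v_p+\kappa v_{\bar p}$.
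\end{itemize}
For two such gaps, $B(z,z')$ is a product of translations fixing $p$, respectively $\bar p$, with weights independent of $s$. So a change of $z$ multiplies the decoration by a constant.

In the second case an edge $g=pq$ crosses infinitely many leaves near $p$, and we need some estimates. Use a coordinate with $p=0$ and $\bar p=\infty$, so that $\rho(\gamma)$ is $y\mapsto e^{-b}y$. For $z_k=\gamma^kz$ we have $f_{z_k}=\rho(\gamma)^k\rho_z(\gamma)^{-k}f_z$, where $\rho_z(\gamma)$ is affine with ratio $e^{-b'}$. Therefore
\begin{equation}\label{ends}
\eta_p(z_k)=v_p+e^{-kb}\kappa v_{\bar p},\qquad|f_{z_k}(q)-f_{z_k}(p)|\asymp e^{k(b'-b)} .
\end{equation}
The leaves crossing $g$ near $p$ form finitely many sequences $l_k=(e^{-kb}y_0,\infty)$, and the same formula holds for $f_{l_k}$. In the coordinate $y-e^{-kb}y_0$ we thus have, up to a reflection,
\[
a\asymp a'\asymp e^{-kb},\qquad c\asymp1,\qquad a'+c'\asymp e^{k(b'-b)} .
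\]
Since $b$ is constant, we can normalize $u$ to be $\rho(\gamma)$-invariant, so that $u(y)=O(y)$ and $u$ vanishes at $\infty$. Let $T$ be a triangle adjacent to $g$; then $K_T(0)=0$. If $l_k$ is oriented towards $\infty$, then $\xi(l_k,T)=O(1)$ and $r(g)=O(e^{-kb})$. The opposite orientation corresponds to an inversion of the coordinate, which exchanges $\alpha$ with $\beta$ and $\alpha'$ with $\beta'$. Then $\xi=O(e^{-kb})$ and $r(g)=\beta'/\alpha=O(e^{k(2b-b')})$. In both cases $r\xi^2$ decays geometrically.

The leaves crossing a compact part of $g$ have finite mass, and $r\xi^2$ is bounded on them. We conclude that $r(g)\,\xi(l,T)^2$ is integrable over all oriented leaves $l$ crossing $g$.

\smallskip\noindent\emph{Step 2: the variation along one edge.}
Let $g=pq$ be an edge with $\sigma_g\ne0$, and let $T_\pm$ be the adjacent triangles. If $g$ is a leaf of $\lambda$, nothing crosses it, and its term in \eqref{Q} vanishes. Otherwise, for gaps $z,z'$ met by $g$ close to $p$ and $q$,
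\[
L_g(h'_s)-L_g(h_s)=2\log\frac{[\eta_p(z),B(z,z')\eta_q(z')]}{[v_p,v_q]}+\text{const}.
\]
This quotient is unchanged by conjugating the holonomy and by rescaling $v_p,v_q$. So we may replace $u$ by $u-\frac12(K_{T_-}+K_{T_+})$, and assume $\dot v_p=\dot v_q=0$.

Differentiate. The term containing $\dot\eta_p$ is zero in the first case of Step 1. In the second case take $z=z_k$. By \eqref{ends}, $\dot\eta_p=O(e^{-kb})$, and the angle between the vectors $\eta_p$ and $B\eta_q$ is at least a constant times $\min(1,e^{k(b'-b)})$. So this term is $O(e^{-kb}+e^{-kb'})$ and tends to zero. The same holds at $q$.

There remains the term containing $\dot B$, which is given by \eqref{dB}. Put a crossing leaf $l$ at $(0,\infty)$, with $p=-a$ and $q=c$, so that $X_l=y\de_y$. If $u$ has the values $\xi_0\de_y$ at $0$ and $\xi_\infty y^2\de_y$ at $\infty$, then $\dot X_l=(\xi_\infty y^2-\xi_0)\de_y$. The vectors $B(l,z)\eta_p$ and $B(l,z')\eta_q$ are multiples of $\zeta=(-a',1)$ and $\zeta'=(c',1)$. So $l$ contributes
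\begin{equation}\label{leaf}
2\,\frac{\det(\zeta,\dot X_l\zeta')}{\det(\zeta,\zeta')}=-2\big(\alpha'\xi_\infty+\beta'\xi_0\big).
\end{equation}
Here $\xi_\infty=\frac12\big(\xi(l,T_-)+\xi(l,T_+)\big)$. The change of coordinate $y\mapsto-1/y$ shows that $\beta'\xi_0$ is the term $\alpha'\xi_\infty$ for the opposite orientation of $l$.

\smallskip\noindent\emph{Step 3: summation by parts.}
Label the triangles so that the oriented leaf $l$ passes from $T_-$ to $T_+$. The shear along $g$ varies at rate $\sigma_g$, which means
\[
K_{T_+}-K_{T_-}=\sigma_g\,\beta(g)\,(y+a)(y-c)\,\de_y .
\]
Hence $\sigma_g\beta(g)=\xi(l,T_-)-\xi(l,T_+)$, and
\[
2\sigma_g\,\alpha'\xi_\infty=r(g)\big(\xi(l,T_-)^2-\xi(l,T_+)^2\big).
\]
Both terms on the right are integrable by Step 1, so we can let $z,z'$ tend to $p,q$. Then \eqref{Q} becomes
\[
\omega(\sigma,\dd_hE^\lambda\sigma)=\int r(g)\,\xi(l,T_-)^2-\int r(g)\,\xi(l,T_+)^2,
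\]
with integrals over the $\Gamma$-orbits of crossing pairs $(l,g)$. Edges with $\sigma_g=0$ contribute zero to this difference. Reindex the first integral by the triangle that $l$ leaves through $g$, and the second by the triangle that it enters. This gives $\int\xi^2\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

Apply Proposition \ref{mono} to $t\lambda$, divide by $t$ and let $t\to0$. By \eqref{field}, we get
\[
D^2H_\lambda(\sigma,\sigma)=\omega(\sigma,De_\lambda\,\sigma)\ge0\qquad(\sigma\in V).
\]
So $H_\lambda$ is convex on each $\Tb$. For $t\in[j-1,j)$ and $x\in\Tb$, put
\[
\cc(t)=\cc_{\lambda_1}+\dots+\cc_{\lambda_{j-1}}+(t-j+1)\cc_{\lambda_j},\qquad H_t(x)=H_{\lambda_j}(x+\cc(t)).
\]
This is defined because $\bb$ is admissible. It is convex, and uniformly Lipschitz by Lemma \ref{lip}. By \eqref{field}, $x(t)$ is an orbit of $H_t$ exactly when $x(t)+\cc(t)$ follows the earthquakes along $\lambda_1,\dots,\lambda_N$ in turn. Since $\bl$ is balanced, $\sum\cc_{\lambda_j}=0$. So the time-$N$ map is $E^{\bl}$, and $\sum H_{\lambda_j}=\LL$. Finally, Lemma \ref{lip} shows that $\int_0^NH_t\,\dd t-\sum H_{\lambda_j}$ is bounded. \qed

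\section{Fixed points}\label{S4}

\subsection{Existence}

We first prove that filling is necessary. Suppose that $E^{\bl}h=h$, and that $\sum i(\nu,\lambda_j)=0$ for some non-zero $\nu\in\ML^c$. Put a leaf of $\nu$ at $(0,\infty)$. No $\lambda_j$ crosses it, so we can base each earthquake at the stratum containing it. The resulting maps $f_1,\dots,f_N$ of limit sets fix $0$ and $\infty$, and satisfy $f_j(y)\ge y$. Their composition is the restriction of an isometry $y\mapsto cy$. As $\Lambda$ contains points of both signs, $c=1$. So every $f_j$ is the identity, and $\bl=0$ by the uniqueness in the earthquake theorem.

The converse, and with it part (1) of Theorem \ref{B}, follows from the next proposition. The a priori bound is the usual one for convex Hamiltonian systems, as in the theorem of Clarke and Ekeland (see \cite[Chapter 3]{MW}).

\begin{prop}\label{deg}
If $\bl$ fills up $S$, the fixed points of $E^{\bl}$ in $\Tb$ form a compact set, and $E^{\bl}-\mathrm{id}$ has degree $1$ on large balls.
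\end{prop}

\begin{proof}
Identify $\Tb$ with $V$, and choose a complex structure $J$ on $V$ compatible with $\omega$, with norm $|v|^2=\omega(v,Jv)$. For $\theta\in[0,1]$ put
\[
H^\theta_t(x)=\theta H_t(x)+\frac{1-\theta}N\sqrt{1+|x|^2}.
\]
These functions are convex and uniformly Lipschitz. So their orbits have bounded speed, and $|x(t)-x(0)|\le C$ for $t\in[0,N]$. If $x(N)=x(0)$, convexity gives
\begin{align*}
\int_0^N\big(H^\theta_t(x(t))-H_t^\theta(0)\big)\dd t&\le\int_0^N\omega(x(t),\dot x(t))\,\dd t\\
&=\int_0^N\omega(x(t)-x(0),\dot x(t))\,\dd t\le C'.
\end{align*}
By the Lipschitz bound and Theorem \ref{A}, $\theta\,\LL(x(0))+(1-\theta)\sqrt{1+|x(0)|^2}$ is bounded above, independently of $\theta$. By Lemma \ref{proper}, so is $|x(0)|$.

The degree can therefore be computed at $\theta=0$. There the time-$N$ map is $x\mapsto\exp\big(J/\sqrt{1+|x|^2}\big)x$. Its only fixed point is $0$, and $\det(e^J-I)>0$.
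\end{proof}

\subsection{Two or three laminations}

Let $\bl=(\lambda_1,\lambda_2,\lambda_3)$ be balanced and filling; for $N=2$ take $\lambda_3=0$. Let $h_0$ be a fixed point, and put $h_1=E^{\lambda_1}h_0$ and $h_2=E^{\lambda_2}h_1=E^{-\lambda_3}h_0$.

Apply Lemma \ref{approx} to $\lambda_2$, and Lemma \ref{chart} to the resulting triangulations $\Delta_k$. Near $h_1$ the map $\psi_k\circ E^{\mu_k}-\psi_k$ is constant. Hence so is its limit $\psi\circ E^{\lambda_2}-\psi$. Use $\dd\psi$ to identify the tangent spaces of $\T(\bb(h_1))$ at $h_1$ and of $\T(\bb(h_2))$ at $h_2$ with $W=T_{h_0}\Tb$. These identifications are symplectic, because those given by $\dd\psi_k$ are. The differentials of the three earthquakes become symplectic maps $A_1$, $A_2=I$ and $A_3$ of $W$, and $\dd_{h_0}E^{\bl}=A_3A_1$.

\begin{prop}\label{pos}
The quadratic form $Q(v)=\omega(v,A_1v)-\omega(v,A_3^{-1}v)$ is positive definite on $W$.
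\end{prop}

\begin{proof}
Fix $v\in W$, and let $u$ be the corresponding velocity of the limit set of $h_0$. Apply Proposition \ref{mono} at $h_0$, in the chart $\Delta_k$, to $E^{\lambda_1}$ and to $E^{-\lambda_3}$. Then $Q(v)$ is the limit of the sum of the two integrals, so $Q(v)\ge0$. Suppose that $Q(v)=0$, so that both integrals tend to zero. We show that $u$ is Killing.

Passing to a subsequence, $\Delta_k$ converges in the Hausdorff topology to a lamination $\Delta_\infty$ of $\mH$. Its gaps are ideal triangles, each a limit of triangles of $\Delta_k$. None of its leaves crosses $\lambda_2$, since $\mu_k\to\lambda_2$.

\smallskip\noindent\emph{Step 1: every leaf $g$ of $\Delta_\infty$ crosses $\lambda_1$ or $\lambda_3$.}
Otherwise $g$ crosses no $\lambda_j$. If its closure in $S$ contains a minimal lamination in the interior, a transverse measure on the latter contradicts filling. So both ends of $g$ spiral to boundary components. If some $\lambda_j$ had non-zero mass at one of these, then by the balance condition one of the laminations would spiral there in the sense opposite to $g$, and would cross $g$. So $g$ and these components have a neighbourhood missing every $\lambda_j$, which is a pair of pants. As $S$ is not a pair of pants, one of its boundary curves is non-peripheral. This again contradicts filling.

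\smallskip\noindent\emph{Step 2: for almost every leaf $l$ of $\lambda_1$ or $\lambda_3$, the field $K_T$ is the same for all triangles $T$ of $\Delta_\infty$ with a side crossing $l$.}
For a compact set $Z\subset\mH$ and an oriented leaf $l$, let $F_k(l)$ be the sum of $\xi^2\delta$ over the triangles of $\Delta_k$ that $l$ leaves at a point of $Z$. Each $\Gamma$-orbit of pairs $(l,T)$ occurs in this way a number of times bounded in terms of $Z$ only. So the integral of $F_k$ tends to zero. After a diagonal extraction, $F_k(l)\to0$ for almost every $l$ and every $Z$.

Put such a leaf at $(0,\infty)$, and subtract a Killing field so that $u$ vanishes at $\infty$. For $g=(-a,c)$, let $P_g$ be the affine field that agrees with $u$ at $-a$ and $c$. For any side $g$ of a triangle $T$ that crosses $l$,
\begin{equation}\label{KP}
K_T=P_g-\xi(l,T)\,(y+a)(y-c)\,\de_y .
\end{equation}
If $l$ leaves a triangle $T$ of $\Delta_k$ through $g_+$, let $\varepsilon(T)$ be the increase of $a+c$ from $g_-$ to $g_+$. Since $\alpha'$ is non-decreasing along $l$, we have $\delta(l,T)\ge\alpha'(g_+)\,\varepsilon(T)$.

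Let $g,g'$ be leaves of $\Delta_\infty$ crossing $l$ in this order. They are limits of edges $g_k,g'_k$ of $\Delta_k$. For the triangles between $g_k$ and $g'_k$, the numbers $\alpha'(g_+)$ are bounded below, while $a$, $c$ and $\sum\varepsilon(T)$ are bounded above. By \eqref{KP} and the Cauchy--Schwarz inequality,
\[
|P_{g'_k}-P_{g_k}|\le C\sum|\xi(l,T)|\,\varepsilon(T)\le C'F_k(l)^{1/2}\longrightarrow0 ,
\]
for a suitable $Z$. Since $u$ is continuous, $P_g=P_{g'}$.

Now let $T=\lim T_k$ be a triangle of $\Delta_\infty$ with a side crossing $l$. If $\infty$ is a vertex of $T$, then $\xi(l,T)=0$. Otherwise $l$ leaves $T$ through a side $(-a,c)$, and the third vertex $y_0$ lies in the interval $(-a,c)$. Then $\liminf\varepsilon(T_k)\ge\min(y_0+a,c-y_0)>0$. So $\delta(l,T_k)$ is bounded below, and $\xi(l,T)=\lim\xi(l,T_k)=0$. In both cases \eqref{KP} shows that $K_T$ is the common value of the $P_g$.

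\smallskip\noindent\emph{Step 3: conclusion.}
Crossing is an open condition. So, by Step 1, each leaf $g$ of $\Delta_\infty$ is crossed by a leaf $l$ as in Step 2, and $l$ also crosses all leaves close to $g$. Thus every point of $\mH$ has a neighbourhood such that $K_T$ is the same for all triangles $T$ meeting it. As $\mH$ is connected and the triangles are dense, $K_T$ is independent of $T$. Their vertices are dense in $\Lambda$, so $u$ is Killing and $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} (2)]
Let $J$ be a complex structure on $W$ compatible with $\omega$. By Proposition \ref{pos}, every map $G$ on the segment from $A_1-A_3^{-1}$ to $J$ satisfies $\omega(v,Gv)>0$ for $v\neq0$, and so is invertible. Since $\det J=\det A_3=1$,
\[
\det(A_3A_1-I)=\det(A_1-A_3^{-1})>0 .
\]
Every fixed point is therefore non-degenerate and counts $+1$ in the degree. By Proposition \ref{deg} there is exactly one.

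If $N=2$, then $A_3=I$ and the differential is $A_1$. It preserves the positive definite form $Q(v)=\omega(v,A_1v)$. It has no real eigenvector, since $Q$ would vanish on it.
\end{proof}

\subsection{Four laminations}

We prove part (3) of Theorem \ref{B}. Since $E^\lambda=E^{\lambda/2}\circ E^{\lambda/2}$, it is enough to treat $N=4$.

Let $S$ be the one-holed torus with boundary length $b$, and let $\gamma_1,\gamma_2$ be simple closed curves meeting once. Let $(\ell_j,\tau_j)$ be Fenchel--Nielsen coordinates for $\gamma_j$, with $\tau_j=0$ when the two geodesics are orthogonal. By the cosine formula, $\tau_1$ and $\tau_2$ have opposite signs. If $d_j$ is the distance between the two copies of $\gamma_j$ in $S$ cut along $\gamma_j$, standard trigonometry (see \cite{Bu}) gives
\begin{equation}\label{trig}
\sinh\frac{\ell_j}2\sinh\frac{d_j}2=\cosh\frac b4,\qquad\cosh\frac{\ell_{3-j}}2=\cosh\frac{d_j}2\cosh\frac{\tau_j}2 .
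\end{equation}
Let $D_j$ be the Dehn twist acting by $\tau_j\mapsto\tau_j+\ell_j$. Let $\iota$ be the reflection preserving both curves, which changes the sign of both $\tau_j$. The mapping class $R=D_2D_1^2$ acts on homology with trace $0$. So $R^2$ is the elliptic involution, which acts trivially on $\T(b)$.

Given $h\in\T(b)$ with $\tau_1\ge0$, put
\[
t_1=2\tau_1+2\ell_1,\qquad t_2=2|\tau_2|+\ell_2,\qquad h_0=D_1^{-2}\iota h .
\]
Then $E^{t_1\gamma_1}h_0=h$ and $E^{t_2\gamma_2}h=D_2\iota h=Rh_0$. Applying $R$ to these two identities, we see that $h_0$ is a fixed point for the filling $4$-uple
\[
(t_1\gamma_1,\ t_2\gamma_2,\ t_1R\gamma_1,\ t_2R\gamma_2).
\]
So it suffices to find three metrics $h$ with the same $(t_1,t_2)$. Take $k$ large, and consider the path $\tau_1=4k-\ell_1$, for $0<\ell_1\le4k$. Along it $t_1=8k$. From \eqref{trig}, as $k\to\infty$:
\begin{itemize}
\item at $\ell_1=4k$ we have $\tau_2=0$ and $\ell_2=d_1$, so $t_2=o(1)$;
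\item at $\ell_1=2k$ both $\ell_2$ and $|\tau_2|$ are $2k+o(1)$, so $t_2=6k+o(1)$;
\item at $\ell_1=1$ we have $\ell_2=4k+O(1)$ and $|\tau_2|\le1$, so $t_2=4k+O(1)$.
\end{itemize}
Moreover, for fixed $k$, we have $t_2\ge\ell_2\to\infty$ as $\ell_1\to0$. Hence $t_2$ takes the value $5k$ at least three times along the path. \qed

\section{Applications}\label{S5}

\subsection{Multi-black holes}

\begin{proof}[Proof of Theorem \ref{C}]
The sides of a closed earthquake polygon in $\T$ form a balanced $N$-uple $\bl$, for which $\bb(h_0)$ is admissible. Also, $\bl=0$ exactly when all vertices coincide. The fibre of $\Psi_N$ over $(\bl,\bb)$ is identified, through $h_0$, with the set of fixed points of $E^{\bl}$ in $\Tb$. So the statement follows from Theorem \ref{B}.
\end{proof}

Multi-black holes over $S$ are anti-de Sitter spacetimes parametrized by their left and right holonomies, which range over $\T\times\T$ \cite{Ba,BKS}. The Fuchsian ones form the diagonal. The two pleated surfaces bounding the convex hull of the limit set are bent along halves of the laminations $\lambda_1,\lambda_2$ given by $\Psi_2$ (see \cite{Me,BKS}). Thus every balanced filling pair is realized by bending laminations. The spacetimes realizing it are parametrized by the admissible boundary lengths of one holonomy, which form a translate of $\R^n_{>0}$.

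\subsection{Closed surfaces}

For two laminations, the computation \eqref{leaf} can be used without any shear chart. In the following statement, existence is due to \cite{BS} and uniqueness to \cite{PSS}, where it is deduced from a rigidity theorem for spacetimes with smooth convex boundary. We give a different proof of uniqueness, which also yields non-degeneracy.

\begin{prop}\label{closed}
Let $\lambda,\mu$ fill up a closed surface of genus at least $2$. The fixed point of $E^\mu\circ E^\lambda$ is unique and non-degenerate.
\end{prop}

\begin{proof}
For a measured lamination $\nu$ and a metric $h$, put
\[
q(\nu)=-\frac{\dd}{\dd s}\Big|_0\ell_\nu\big(E^\lambda E^{s\nu}h\big)=\omega\big(e_\nu(E^\lambda h),\dd_hE^\lambda\, e_\nu(h)\big).
\]
This is continuous in $\nu$, because $e_\nu$ is \cite{K2}. We claim that $q(\nu)\ge0$, with strict inequality if $i(\nu,\lambda)>0$.

Let first $\nu$ be a weighted simple closed curve, with a lift $g$ stabilized by $\gamma$. Base the earthquake along $s\nu$ at $g$, so that $\rho(\gamma)$ does not vary. Differentiating the eigenvalue of $B(z,\gamma z)\rho(\gamma)$ by \eqref{dB}, we find that each leaf $l$ of $\lambda$ crossing a period of $g$ contributes \eqref{leaf}. Here $\xi_\infty=\int\beta(g')\,\dd\nu(g')$, where $g'$ runs over the leaves that cross $l$ after $g$, and $g$ itself counts for half. So
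\[
q(\nu)=2\int\alpha'(g)\,\xi_\infty(l,g)\,\dd\nu(g)\,\dd\hat\lambda(l)\ge0,
\]
with the integral over $\Gamma$-orbits of crossing pairs, $l$ being oriented.

A general $\nu$ is a limit of weighted curves $\nu_k$, so $q(\nu)\ge0$. If $i(\nu,\lambda)>0$, choose small open sets of geodesics $U,U'$ around two crossing leaves of $\lambda$ and $\nu$. On $U\times U'$ both $\alpha'$ and $\beta$ are bounded below. Hence $q(\nu_k)\ge\epsilon\,\lambda(U)\,\nu_k(U')^2$, with $\epsilon>0$ independent of $k$. Since $\liminf\nu_k(U')\ge\nu(U')>0$, the claim follows.

For a right earthquake the signs are reversed. As $\lambda$ and $\mu$ fill up, for every $\nu\neq0$ and every $h$ the function
\[
s\longmapsto\ell_\nu(E^\lambda E^{s\nu}h)-\ell_\nu(E^{-\mu}E^{s\nu}h)
\]
has negative derivative everywhere. It vanishes whenever $E^{s\nu}h$ is a fixed point. Any two metrics are joined by a left earthquake \cite{K1}, so the fixed point $h$ is unique. Every non-zero tangent vector at $h$ is of the form $e_\nu(h)$ \cite{K2}, and the sign of the derivative shows that $\dd E^\lambda e_\nu(h)\ne\dd E^{-\mu}e_\nu(h)$. So $h$ is non-degenerate.
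\end{proof}

\end{document}
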